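\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\bF}{\mathbf F}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Regularity of well-based cylindrical algebraic decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Abstract: We give a short, self-contained proof of the theorem of
Davenport, Locatelli and Sankaran that a strong well-based cylindrical
algebraic decomposition of a compact semi-algebraic set is a regular
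cell complex. The proof uses little more than compactness and the
intermediate value theorem, and the hypothesis ``strong'' turns out to
be superfluous. Like theirs, it is an induction on the number of
variables, and it needs the decomposition to be well-based at every
level. An example shows that the top level alone is not enough, and
also disproves Lazard's conjecture that strong decompositions are
regular.

\section{Introduction}\label{sect:intro}

A cylindrical algebraic decomposition (c.a.d.; see
Definition~\ref{def:cad}) cuts $\RR^n$ into finitely many cells, one
coordinate at a time. Collins~\cite{collins} introduced it to eliminate
quantifiers, and Schwartz and Sharir~\cite{SS} used it to compute the
topology of semi-algebraic sets. For the second purpose one wants the
closure of each cell to be a closed ball whose boundary is made of
other cells.

This can fail, and two conditions have been proposed to ensure it. A
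c.a.d.\ is \emph{well-based}, roughly, if the polynomials defining its
cells never vanish on a whole vertical line. It is \emph{strong} if the
boundaries of its cells satisfy two topological requirements
(Definition~\ref{def:strong}).

\begin{question}\label{qu:main}
Let $\cP$ be a c.a.d.\ adapted to a compact set $S\subset\RR^n$. Does
$\cP$ make $S$ a regular cell complex
\begin{enumerate}
\item[(i)] if $\cP$ is well-based?
\item[(ii)] if $\cP$ is strong?
\end{enumerate}
\end{question}

Schwartz and Sharir answered (i) affirmatively for the output of
Collins' algorithm. Lazard~\cite{lazard} conjectured that the answer to
(ii) is also yes. More recently Strzebo\'nski~\cite{strz} described the
adjacencies in a well-based c.a.d., and Michel~\cite{michel}
constructed several badly behaved cells in $\RR^4$.

The main theorem of Davenport, Locatelli and Sankaran
\cite[Theorem~3.11]{DLS} says that a reduced, well-based, strong
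c.a.d.\ gives a regular cell complex, however it was
constructed.\footnote{Numbering and definitions from \cite{DLS} are
those of the arXiv version. Results of \cite{SS}, \cite{lazard} and
\cite{locatelli} are described as they are reported in \cite{DLS},
\cite{strz} and \cite{michel}. No result from any of these works is
used in our proofs.} Their proof passes to a second c.a.d., invariant
for the derivatives of the given polynomials in the last variable. It
extends each section piece by piece, using the Curve Selection Lemma
and Thom's Lemma, and then reassembles the pieces along chains of
adjacent cells. For sectors it appeals to \cite[Lemma~5]{SS}.

In Section~\ref{subsect:wellbased} we prove this theorem with none of
these tools, and without assuming that $\cP$ is strong: see
Theorem~\ref{thm:main}. Two observations suffice. First, by induction
the cell below a section is already a ball. On a ball, a bounded
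continuous function with no limit at some boundary point has an
interval of cluster values there, and a non-zero polynomial cannot have
an interval of roots. Second, a sector over a ball is determined up to
homeomorphism by the set where its floor meets its ceiling, and every
such set occurs for a \emph{convex} sector.

One point in the statement needs care. The definitions of reduced and
well-based in \cite{DLS} mention only the last variable, but the proof
there applies the theorem inductively to the induced c.a.d.\ of
$\RR^{n-1}$. The hypotheses must therefore be understood at every
level, as they are in \cite[Definition~4]{strz}, and that is the
theorem we prove. The other reading cannot be proved, because it is
false. In Section~\ref{subsect:strong} we construct a strong c.a.d.\ of
$\RR^5$ for which the answer to Question~\ref{qu:main}(ii) is no, and
deduce that for $n\ge6$ hypotheses on the last variable alone do not
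suffice. The proof of Theorem~\ref{thm:main} is independent of this
example.

The plan of extending the sections and then treating the sectors is due
to Schwartz and Sharir. The connectedness argument in
Lemma~\ref{lem:section} is a familiar one: compare \cite[Lemma~2]{SS}
and \cite[Proposition~5.2]{lazard}. The statement of
Lemma~\ref{lem:sector} is essentially \cite[Lemma~5]{SS} (see also
\cite[Lemma~4.1.1]{locatelli}), and the conclusion that closures are
unions of cells is found in \cite[Lemma~1]{SS} and
\cite[Proposition~5]{strz}. Our contribution to the proof is the convex
model for a sector, for which we know no source, and the arrangement of
the induction so that regularity itself supplies all the local
connectedness required.

Section~\ref{sect:cells} contains the two topological lemmas, and
Section~\ref{sect:cad} applies them to c.a.d.s.

\section{Cells and regularity}\label{sect:cells}

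We write $\BB^d$ for the open unit ball in $\RR^d$, so that $\BB^0$ is
a point, and $\BB(p,\varepsilon)$ for the open ball with centre $p$ and
radius $\varepsilon$. A bar denotes Euclidean closure. The map
$\pr_n\colon\RR^n\to\RR^{n-1}$ forgets the last coordinate, and its
fibres are the \emph{vertical lines}. For real functions $g<h$ on a set
$D\subseteq\RR^{n-1}$ we put
\[
\Gamma(g)=\{(x,g(x))\mid x\in D\},\qquad
\Delta(g,h)=\{(x,y)\mid x\in D,\ g(x)<y<h(x)\}.
\]

The following example shows what has to be excluded.

\begin{example}
On the triangle $0<x_2<x_1<1$, the bounded function $g=x_2/x_1$ has no
limit at the origin. The closure of $\Gamma(g)$ contains the vertical
segment $\{(0,0)\}\times[0,1]$. Hence any polynomial that vanishes on
$\Gamma(g)$, such as $x_1y-x_2$, vanishes on a whole vertical line.
\end{example}

\subsection{Definitions and notation}

Our terminology is that of \cite{DLS}.

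\begin{definition}
A \emph{$d$-cell} is a set $C\subseteq\RR^n$ homeomorphic to $\BB^d$,
and its \emph{boundary} is $\partial C=\ol C\setminus C$. It is
\emph{regular} if the pair $(\ol C,C)$ is homeomorphic to
$(\ol{\BB^d},\BB^d)$. A partition of a compact set into finitely many
cells is a \emph{regular cell complex} if each cell is regular and its
boundary is a union of cells of smaller dimension.
\end{definition}

The next definition plays no part in the proof of the main theorem.

\begin{definition}\label{def:strong}
A cell $C$ of a finite partition into cells is \emph{well-bordered} if
$\partial C$ is a union of closures of cells of dimension $\dim C-1$.
It is \emph{locally boundary connected} if each point of $\partial C$
has a base of neighbourhoods in $\ol C$ that meet $C$ in connected
sets. The partition is \emph{strong} if all its cells have both
properties.
\end{definition}

\subsection{Cells over a regular cell}

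In the next two lemmas $D$ is a regular $d$-cell. A homeomorphism
$(\ol D,D)\to(\ol{\BB^d},\BB^d)$, multiplied by the identity of $\RR$,
preserves graphs, vertical segments and closures. So in both proofs we
may take $D=\BB^d$.

\begin{lemma}\label{lem:section}
Let $g\colon D\to\RR$ be bounded and continuous. If $\ol{\Gamma(g)}$
meets each vertical line in a finite set, then $g$ extends continuously
to $\ol D$.
\end{lemma}

\begin{proof}
Suppose that $(p,a)$ and $(p,b)$ lie in $\ol{\Gamma(g)}$, and let
$a<c<b$. On each of the convex sets $\BB^d\cap\BB(p,\varepsilon)$ the
function $g$ takes values on both sides of $c$, so it takes the value
$c$. Thus $(p,c)\in\ol{\Gamma(g)}$ for all such $c$, contrary to
hypothesis. The projection $\ol{\Gamma(g)}\to\ol D$ is therefore
injective. Its source is compact and its image contains $D$, so it is a
homeomorphism, and the last coordinate of its inverse extends~$g$.
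\end{proof}

\begin{lemma}\label{lem:sector}
Let $g,h\colon\ol D\to\RR$ be continuous, with $g<h$ on $D$. Then
$\Delta=\Delta(g|_D,h|_D)$ is a regular $(d+1)$-cell, with closure
$\{(x,y)\mid x\in\ol D,\ g(x)\le y\le h(x)\}$.
\end{lemma}

\begin{proof}
Let $Z$ be the compact subset of the unit sphere on which $g=h$. The
map
\[
\ol{\BB^d}\times[0,1]\to\RR^{d+1},\qquad
(x,s)\mapsto\bigl(x,\,(1-s)g(x)+sh(x)\bigr)
\]
sends $\BB^d\times(0,1)$ onto $\Delta$. By compactness it is a quotient
map onto $\ol\Delta$, which gives the formula for the closure. It
collapses each segment $\{z\}\times[0,1]$ with $z\in Z$ to a point, and
makes no other identifications. So, up to homeomorphism, the pair
$(\ol\Delta,\Delta)$ depends only on $Z$, and we may replace $g$ and
$h$ by any other such pair of functions with the same $Z$.

Put $m(x)=\max\{\langle x,z\rangle\mid z\in Z\cup\{0\}\}$. This is
continuous and satisfies $0\le m(x)\le\|x\|$. For $\|x\|\le1$ we have
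$m(x)=1$ exactly when $x\in Z$. We may therefore take $h=1-m$ and
$g=-h$. Then $\Delta=\{N<1\}$ and $\ol\Delta=\{N\le1\}$, where
\[
N(x,y)=\max\bigl(\|x\|,\ |y|+m(x)\bigr).
\]
The function $N$ is continuous, positively homogeneous, and positive
away from $0$. Hence the radial map $v\mapsto N(v)v/\|v\|$, with
$0\mapsto0$, is a homeomorphism from $(\ol\Delta,\Delta)$ to
$(\ol{\BB^{d+1}},\BB^{d+1})$.
\end{proof}

\section{Cylindrical algebraic decomposition}\label{sect:cad}

\begin{definition}\label{def:cad}
A \emph{c.a.d.}\ of $\RR$ is a partition into finitely many points and
open intervals. For $n>1$, a \emph{c.a.d.}\ $\cP=\cP_n$ of $\RR^n$ is
obtained from a c.a.d.\ $\cP_{n-1}$ of $\RR^{n-1}$ by choosing finitely
many continuous semi-algebraic functions $g_1<\dots<g_r$ on each
$D\in\cP_{n-1}$. The cells above $D$ are the \emph{sections}
$\Gamma(g_j)$, for $1\le j\le r$, and the \emph{sectors}
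$\Delta(g_j,g_{j+1})$, for $0\le j\le r$, where $g_0=-\infty$ and
$g_{r+1}=\infty$. We call $\cP$ \emph{adapted} to $S$ if $S$ is a union
of cells.
\end{definition}

Thus $\cP$ determines c.a.d.s $\cP_1,\dots,\cP_n$, its \emph{levels}.
If $\cP$ is adapted to a compact set $S$, then $\cP_{n-1}$ is adapted
to the compact set $\pr_n(S)$.

\subsection{Well-based c.a.d.s}\label{subsect:wellbased}

\begin{definition}\label{def:wellbased}
Let $\bF\subset\RR[x_1,\dots,x_n]$ be a finite set of non-zero
polynomials. A c.a.d.\ $\cP$ of $\RR^n$ is \emph{$\bF$-invariant} if
each $f\in\bF$ has constant sign on each cell. It is then
\emph{reduced} if on each section some $f\in\bF$ vanishes, and
\emph{well-based} if no $f\in\bF$ vanishes identically on a cylinder
$D\times\RR$, with $D\in\cP_{n-1}$, that contains a section.
\end{definition}

These are the conditions of \cite[Definitions~3.3, 3.7 and~3.8]{DLS}.
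The inductive step needs them only for the last variable.

\begin{proposition}\label{prop:step}
Let $n\ge2$, and let $\cP$ be an $\bF$-invariant, reduced, well-based
c.a.d.\ of $\RR^n$ adapted to a compact set $S$.
\begin{enumerate}
\item[(i)] A cell $C\subseteq S$ is regular if $\pr_n(C)$ is regular.
\item[(ii)] If $\cP_{n-1}$ makes $\pr_n(S)$ a regular cell complex,
then $\cP$ makes $S$ a regular cell complex.
\end{enumerate}
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:finite}
\text{each $f\in\bF$ has finitely many zeros on each vertical line
meeting $S$.}
\end{equation}
Otherwise $f$ vanishes on such a line. The line meets every cell of the
cylinder containing it, so by invariance $f$ vanishes on that cylinder.
The cylinder contains a bounded cell, and hence a section, so $\cP$ is
not well-based.

(i) Put $D=\pr_n(C)$. Since $C$ is bounded, it is either a sector
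$\Delta(g,h)$ between two sections, or a section $\Gamma(g)$, in which
case we put $h=g$. Both graphs lie in $\ol C\subseteq S$. As $\cP$ is
reduced, some $f\in\bF$ vanishes on $\Gamma(g)$, and so on its closure.
By \eqref{eq:finite} and Lemma~\ref{lem:section}, $g$ extends
continuously to $\ol D$. So does $h$, and we keep the same names for
the extensions. If $C$ is a section, then $x\mapsto(x,g(x))$ is a
homeomorphism $(\ol D,D)\to(\ol C,C)$. If $C$ is a sector, then
Lemma~\ref{lem:sector} applies. In both cases $C$ is regular, and
\begin{equation}\label{eq:closure}
\ol C=\{(x,y)\mid x\in\ol D,\ g(x)\le y\le h(x)\}.
\end{equation}

(ii) Keep this notation, and let $E$ be one of the cells that make up
$\ol D$. By \eqref{eq:finite} and invariance, $f$ has no zero in any
sector above $E$. So the connected set $\Gamma(g|_E)$ lies in the union
of the sections above $E$. These are finitely many disjoint closed
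subsets of $E\times\RR$, so $\Gamma(g|_E)$ is one of them. The same
holds for $h$, and \eqref{eq:closure} now shows that
$\ol C\cap(E\times\RR)$ is a union of cells. If $E\ne D$, these cells
have dimension at most $\dim E+(\dim C-\dim D)<\dim C$. If $E=D$, any
of them other than $C$ is a section bounding the sector $C$, and has
dimension $\dim C-1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cP$ be a c.a.d.\ of $\RR^n$ adapted to a closed and bounded set
$S$. Suppose that, for $2\le k\le n$, the level $\cP_k$ is
$\bF_k$-invariant, reduced and well-based for some finite set
$\bF_k\subset\RR[x_1,\dots,x_k]$. Then $\cP$ makes $S$ a regular cell
complex.
\end{theorem}

\begin{proof}
If $n=1$, the cells of $S$ are points and bounded open intervals whose
ends are also cells of $S$. The general case follows by induction, from
Proposition~\ref{prop:step}(ii).
\end{proof}

No relation between the sets $\bF_k$ is required, and no level is
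assumed to be strong.

If $\cP$ is strong and $n\le3$, the hypothesis for $k=n$ is enough.
Indeed, a bounded continuous semi-algebraic function on a bounded open
interval has limits at both ends \cite[Proposition~2.5.3]{BCR}. So, by
Lemma~\ref{lem:sector}, all bounded cells of a c.a.d.\ of $\RR^2$ are
regular, and Proposition~\ref{prop:step}(i) applies. The condition on
boundaries follows from well-borderedness, by induction on the
dimension of the cell.

\subsection{Strong c.a.d.s}\label{subsect:strong}

Lazard's conjecture (\cite[p.~94]{lazard}, restated as
\cite[Conjecture~3.13]{DLS}) asserts that a strong c.a.d.\ adapted to a
compact set makes it a regular cell complex. It is suggested in
\cite[Section~3.2]{DLS} that local connectedness may be too weak for
this, and our example confirms that. It is a relative of the sections
in $\RR^4$ found in \cite[Example~2.11]{lazard} and
\cite[Section~2]{michel}, which are not well-bordered. An extra
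variable gives us room to repair that defect.

\begin{lemma}\label{lem:poly}
Let $C$ be a cell of a finite partition into semi-algebraic cells, and
suppose that $C$ is a relatively open convex polyhedron whose closure
is a union of cells. Then $C$ is well-bordered and locally boundary
connected.
\end{lemma}

\begin{proof}
Balls meet $C$ in convex sets. The boundary $\partial C$ is a finite
union of closed polyhedra of dimension $\dim C-1$, so the cells of
smaller dimension are nowhere dense in it. It is therefore the closure
of the union of its cells of dimension $\dim C-1$.
\end{proof}

\begin{example}\label{ex:main}
Let $\cP_1$ cut $\RR$ at $0$ and $1$. For $k=2,3,4$, cut the cylinder
above each $D\in\cP_{k-1}$ along $x_k=x_1$ and $x_k=-x_1$. If $k\ge3$
and $|x_2|=|x_1|$ on $D$, cut it also along $x_k=0$. Since $x_1$ has
constant sign on $D$, any two of these sections are equal or disjoint.
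The pyramid
\[
X=\{x\in\RR^4\mid 0\le x_1\le1,\ |x_k|\le x_1\text{ for }k=2,3,4\}
\]
is a union of cells of $\cP_4$, one of which is its apex $o$, the
origin. Define
\[
g\colon X\setminus\{o\}\to[1,2],\qquad
g(x)=1+\frac{\max(|x_3|,|x_4|)}{x_1}.
\]
Write $y$ for the fifth coordinate. To form $\cP_5$, cut every cylinder
along $y=0$. Cut those above $X\setminus\{o\}$ also along $y=g(x)$, and
cut the line $L=\{o\}\times\RR$ also at $y=1$ and $y=2$. Then $\cP_5$
is adapted to the compact set
\[
S=\ol{\Gamma(g)}=\Gamma(g)\cup\bigl(\{o\}\times[1,2]\bigr).
\]
\end{example}

\begin{theorem}\label{thm:counter}
The c.a.d.\ $\cP_5$ of Example~\ref{ex:main} is strong, but the cell
$C_0\subset S$ above the interior of $X$ is not regular.
\end{theorem}

\begin{proof}
\emph{The cell $C_0$.} For $0<t<1$, the square loop
\[
\gamma_t=\{x_1=t,\ x_2=0,\ \max(|x_3|,|x_4|)=t/2,\ y=3/2\}
\]
lies in $U=C_0\cap\{y>1\}$. The map $(x_3,x_4)$ sends $U$ into
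$\RR^2\setminus\{0\}$ and sends $\gamma_t$ once round the origin, so
$\gamma_t$ is not null-homotopic in $U$. As $t\to0$ these loops shrink
to the point $(o,3/2)$. If $C_0$ were regular, that point would have a
neighbourhood in $\ol{C_0}\cap\{y>1\}$ meeting $C_0$ in a contractible
set. This set would contain $\gamma_t$ for small $t$, a contradiction.

\smallskip
\emph{The polyhedral cells.} The cells of $\cP_4$ are relatively open
convex polyhedra. Their closures are unions of cells, by induction on
the level, because a linear function used above $D$ is also used above
every cell in $\ol D$. As $y=0$ is used everywhere,
Lemma~\ref{lem:poly} deals with $\cP_4$, and with all cells of $\cP_5$
except those of the form
\[
C=C(D,I)=\{(x,sg(x))\mid x\in D,\ s\in I\},
\]
where $D\subseteq X\setminus\{o\}$ and $I$ is $(0,1)$, $\{1\}$ or
$(1,\infty)$. Such a cell is locally closed, so $\partial C$ is closed.
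It remains to check, for each $p\in\partial C$, that
\begin{enumerate}
\item[(a)] $p$ is in the closure of a cell of dimension $\dim C-1$
contained in $\partial C$;
\item[(b)] $p$ has a base of neighbourhoods in $\ol C$ meeting $C$ in
connected sets.
\end{enumerate}

\emph{Points not on $L$.} Consider the product of $\cP_4$ with $\cP_1$.
The homeomorphism $(x,s)\mapsto(x,sg(x))$ of
$(X\setminus\{o\})\times\RR$ takes its cells to those of $\cP_5$, and
takes $D\times I$ to $C$. So (a) and (b) follow from
Lemma~\ref{lem:poly}.

\smallskip
\emph{Points on $L$.} If $\ol C$ meets $L$, then
$D=\{(t,tu)\mid0<t<1,\ u\in E\}$ for a box $E\subset[-1,1]^3$. Here
$\{1\}\times E$ is a cell of $\cP_4$, and
$g(t,tu)=\phi(u):=1+\max(|u_2|,|u_3|)$. There are four types of box:
\begin{enumerate}
\item[1.] $\phi$ is constant on $E$, with value $1$ or $2$;
\item[2.] $E=(-1,1)^3$;
\item[3.] $E$ is an open quadrant of one of the two faces $u_1=\pm1$;
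\item[4.] $E$ is an open half-axis of one of those faces.
\end{enumerate}
For types 2--4 we have $\phi(\ol E)=[1,2]$. In all cases
\[
\ol C\cap L=\{o\}\times T,\qquad
T=\ol I\cdot\phi(\ol E)=\{sr\mid s\in\ol I,\ r\in\phi(\ol E)\}.
\]
Thus $T$ is a point or a closed interval, with ends in
$\{0,1,2,\infty\}$, and $\{o\}\times T$ is a union of cells.

If $E$ is a point, or if $E$ has type 4 and $I=\{1\}$, then
$\dim T=\dim C-1$ and (a) holds. In every other case
$T=\ol I\cdot\phi(\partial E)$. Indeed, for types 1--3 we have
$\phi(\partial E)=\phi(\ol E)$, and for type 4 we have
$\phi(\partial E)=\{1,2\}$, with $\ol I$ equal to $[0,1]$ or
$[1,\infty)$. Since $\cP_4$ is well-bordered, $\partial E$ is a union
of closures of boxes $E'$ of dimension $\dim E-1$. The corresponding
cells $C(D',I)$ lie in $\partial C$ and have dimension $\dim C-1$, and
their closures cover $\{o\}\times T$. This proves (a).

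For (b), let $p=(o,y_0)$. The conditions $x_1<\varepsilon$ and
$y\in J$, where $0<\varepsilon<1$ and $J$ is an open interval
containing $y_0$, define a base of neighbourhoods of $p$ in $\ol C$.
Each meets $C$ in a set homeomorphic to $(0,\varepsilon)\times Y$,
where
\[
Y=\{(u,y)\mid u\in E,\ y\in J\cap\phi(u)I\}.
\]
The projection $Y\to E$ is an open map with connected fibres, so $Y$ is
connected if its image is. That image is $E\cap\phi^{-1}(J')$, where
$J'$ is the open interval $\{r>0\mid J\cap rI\ne\emptyset\}$. For
type~1 it is $E$. For type~2 it is the product of an interval with a
square or a (possibly degenerate) square annulus. For type~3 it is a
square or an L-shaped region, and for type~4 it is a segment. All of
these are connected.
\end{proof}

\begin{corollary}\label{cor:top}
For each $n\ge6$ there is an $\bF$-invariant, reduced, well-based,
strong c.a.d.\ of $\RR^n$, adapted to a compact set, that does not make
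that set a regular cell complex.
\end{corollary}

\begin{proof}
Start from Example~\ref{ex:main}. For $6\le k\le n$, form $\cP_k$ by
cutting every cylinder along $x_k=0$ only. Each new cell is a product
$C\times I$, with $I$ a point or an open half-line. The formula
$\partial(C\times I)=(\partial C\times\ol I)\cup(\ol C\times\partial I)$
shows that it is well-bordered, and product neighbourhoods show that it
is locally boundary connected. So $\cP_n$ is strong. For $\bF=\{x_n\}$
it is invariant, reduced and well-based. It is adapted to
$S\times\{0\}$, which contains the non-regular cell $C_0\times\{0\}$.
\end{proof}

The hypothesis of Theorem~\ref{thm:main} fails here at level~$5$, since
any polynomial vanishing on $C_0$ vanishes on $L$. So the top-level
reading of \cite[Theorem~3.11]{DLS} is true for $n\le3$ and false for
$n\ge6$. We have not decided it for $n=4$ or $n=5$. By the construction
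in Corollary~\ref{cor:top}, those two cases would imply a positive
answer to the following.

\begin{question}
Does Lazard's conjecture hold in $\RR^3$ and in $\RR^4$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{collins}
G.E.~Collins, Quantifier elimination for real closed fields by
cylindrical algebraic decomposition, in \emph{Automata Theory and
Formal Languages}, Lecture Notes in Comput.\ Sci.\ 33, Springer, 1975,
134--183.

\bibitem{DLS}
J.H.~Davenport, A.F.~Locatelli and G.K.~Sankaran, Regular cylindrical
algebraic decomposition, \emph{J.~London Math.\ Soc.}\ 101 (2020),
43--59; arXiv:1803.04029.

\bibitem{lazard}
D.~Lazard, CAD and topology of semi-algebraic sets,
\emph{Math.\ Comput.\ Sci.}\ 4 (2010), 93--112.

\bibitem{locatelli}
A.F.~Locatelli, \emph{On the regularity of cylindrical algebraic
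decompositions}, Ph.D.\ thesis, University of Bath, 2015.

\bibitem{michel}
L.~Michel, On some exotic cylindrical algebraic decompositions and
cells, arXiv:2601.09795 (2026).

\bibitem{SS}
J.T.~Schwartz and M.~Sharir, On the ``piano movers'' problem II.
General techniques for computing topological properties of real
algebraic manifolds, \emph{Adv.\ Appl.\ Math.}\ 4 (1983), 298--351.

\bibitem{strz}
A.~Strzebo\'nski, CAD adjacency computation using validated numerics,
arXiv:1704.06856 (2017).

\end{thebibliography}
\end{document}
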